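\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\1{{\bf 1}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\CC{{\cal C}}
\def\F{{\cal F}}
\def\eps{\varepsilon}
\def\CAR{{\rm\underline{CAR}:\ }}
\def\CCR{{\rm\underline{CCR}:\ }}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

\title{\bf A SHORT PROOF OF THE ENTROPY FORMULA FOR BOGOLIUBOV
AUTOMORPHISMS OF CAR AND CCR ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Neshveyev's formula for the dynamical entropy of a
Bogoliubov automorphism in a gauge-invariant quasi-free state. The lower bound
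comes from embedding the system into a larger one with independent occupation
numbers. The proof treats CAR and CCR together and uses no modular theory.
\end{abstract}

\section{Introduction and statement of the result} \label{s1}

St{\o}rmer and Voiculescu \cite{SV} computed the entropy of a Bogoliubov
automorphism $\alpha_U$ of the CAR-algebra in a quasi-free state $\omega_A$
when $A$ has pure point spectrum. Certain operators with continuous spectrum
were treated by Narnhofer and Thirring \cite{NT} and by Park and Shin
\cite{PS}. The general case, for both CAR and CCR, is due to Neshveyev
\cite{N}. The subject has since been presented in book form
\cite[Chapter~13]{NS}. We know of no other later proof, and our comparisons are
made with \cite{N}.

The difficulty lies in the lower bound, which requires good decompositions of
$\omega_A$. Eigenvectors of $A$ provide them, but there may be none. In
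\cite{N} approximate eigenvectors are used instead. One then has to estimate
the action of the modular group on matrix units, and to show that the
resulting partitions are almost independent. Afterwards the spectrum of $U$ is
cut into pieces, which are rotated to fill arcs, and the contributions are
added up by superadditivity of entropy.

Our observation is that a decomposition of a state restricts to any
subalgebra, whether or not there is a conditional expectation onto it. So we
may look for eigenvectors in a larger space. We round $A$ up to a step function
of itself, fill the gaps in the spectrum of $U$, and embed the original system
into the new one by an explicit isometry. The larger system has exactly
independent occupation numbers. They can be read from the original algebra with
a small probability of error, and Fano's inequality gives the lower bound. This
replaces all the steps just listed.

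The same rounding of $A$ reduces the upper bound to a count of dimensions. As a
result we need neither a measurable choice of eigenvectors, nor the identity
$h_\omega(\alpha^n)=nh_\omega(\alpha)$, nor separate arguments for singular
spectrum and for infinite entropy. We obtain Theorem~1.1 of \cite{N} in full.
In its statement $\eta(t)=-t\log t$, and $\lambda$ is the normalized Lebesgue
measure on~$\T$.

\begin{theorem} \label{1.1}
Let $U$ be a unitary and $A$ a bounded positive operator on a Hilbert space
$H$, with $AU=UA$, and with $A\le1$ in the CAR case. Write the absolutely
continuous subspace of $U$ as $H_a=\int^\oplus_\T H_z\,d\lambda(z)$, so that
$U$ acts on $H_z$ as $z$ and $A$ as $A_z$. Then the following equalities hold
in $[0,\infty]$.

\smallskip
\CAR $\displaystyle h_{\omega_A}(\alpha_U)
 =\int_\T\Tr\bigl(\eta(A_z)+\eta(1-A_z)\bigr)\,d\lambda(z)$;

\smallskip
\CCR $\displaystyle h_{\omega_A}(\alpha_U)
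 =\int_\T\Tr\bigl(\eta(A_z)-\eta(1+A_z)\bigr)\,d\lambda(z)$.
\end{theorem}

\begin{corollary}
The entropy vanishes when $U$ has singular spectrum. If the entropy is finite,
then almost every $A_z$ is diagonalizable.
\end{corollary}

Several ingredients are taken from earlier work. The upper bound follows the
scheme of \cite{SV} and \cite{N}. Lemma~\ref{3.2} is a form of a known fact:
see \cite[Lemma~5.1]{SV} for singular measures, and \cite{V},
\cite[Section~5]{HH} in general. Cutting the spectrum of $A$ into short
intervals and measuring occupation numbers of approximate eigenvectors are
ideas from \cite{N}. Decompositions by projections in a centralizer go back to
\cite{CNT}, and couplings with an external classical process to \cite{ST}. Our
isometry is the usual dilation of a quasi-free attenuation map \cite{E,HW}.
What appears to be new is its use to produce the decompositions. From the theory
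of dynamical entropy we quote only the two general properties (E1) and (E2)
below.

Section~\ref{s2} collects standard facts and splits $H$ into cyclic subspaces.
Section~\ref{s3} proves the upper bound. Section~\ref{s4} estimates from below
the entropy of a subsystem lying close to independent modes, and
Section~\ref{s5} constructs the embedding to which this estimate is applied.

\section{Preliminaries} \label{s2}

Let $\phi$ be a state on a unital C$^*$-algebra $M$, and put
$\|x\|_\phi=\phi(x^*x)^{1/2}$. A channel is a unital completely positive map
from a finite-dimensional C$^*$-algebra to $M$. For a positive functional
$\psi$ with density matrix $\rho$, not necessarily normalized, put
$S(\psi)=\Tr\eta(\rho)$. The mutual entropy $H_\phi(\gamma_1,\dots,\gamma_n)$
of \cite{CNT} is the supremum of
\begin{equation} \label{e2.1}
\sum_{i_1,\dots,i_n}\eta(\phi_{i_1\dots i_n}(1))
 +\sum_{k=1}^n\Bigl(S(\phi\circ\gamma_k)
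   -\sum_iS(\phi^{(k)}_i\circ\gamma_k)\Bigr)
\end{equation}
over finite decompositions $\phi=\sum\phi_{i_1\dots i_n}$ into positive
functionals. Here $\phi^{(k)}_i$ is the sum of the terms with $i_k=i$. For an
automorphism $\alpha$ preserving $\phi$,
$$
h_\phi(\alpha)=\sup_\gamma h_\phi(\gamma;\alpha),\qquad
h_\phi(\gamma;\alpha)=\lim_{n\to\infty}\frac1n
 H_\phi(\gamma,\alpha\circ\gamma,\dots,\alpha^{n-1}\circ\gamma).
$$
We use two standard properties (see \cite{CNT} or \cite[Section~3.1]{NS}).

\begin{itemize}
\item[(E1)] Given $\eps>0$ and a finite-dimensional C$^*$-algebra $D$ with a
fixed system of matrix units, there is $\sigma>0$ such that the following holds
for all $n$. If channels $\gamma_k,\gamma'_k\colon D\to M$ satisfy
$\|\gamma_k(e)-\gamma'_k(e)\|_\phi<\sigma$ for all $k\le n$ and all matrix
units $e$, then
$|H_\phi(\gamma_1,\dots,\gamma_n)-H_\phi(\gamma'_1,\dots,\gamma'_n)|\le n\eps$.
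\item[(E2)] If $M$ is a matrix algebra, then
$H_\phi(\gamma_1,\dots,\gamma_n)\le S(\phi)$.
\end{itemize}

For discrete random variables, $S(Y)$ and $S(Y|Y')$ denote the Shannon entropy
and the conditional entropy.

\medskip
Let $\CC(H)$ be the CAR-algebra generated by the $a(f)$, or the CCR-algebra
generated by the Weyl unitaries $W(f)$, $f\in H$. The automorphism $\alpha_U$
replaces $f$ by $Uf$. The state $\omega_A$, a function $s$ and a constant $c$
are defined as follows.

\smallskip
\CAR $\omega_A(a^*(f_1)\dots a^*(f_n)a(g_m)\dots a(g_1))
=\delta_{nm}\det((Af_i,g_j))$,
$$
s(t)=\eta(t)+\eta(1-t),\qquad c=1;
$$

\CCR $\omega_A(W(f))=\exp(-\frac14\|f\|^2-\frac12(Af,f))$,
$$
s(t)=\eta(t)-\eta(1+t),\qquad c=\max(1,\|A\|).
$$
In both cases $s$ is continuous, concave and nonnegative on $[0,c]$. We regard
$\CC(H)$ as acting in the GNS-representation, and extend $\omega_A$ and
$\alpha_U$ to its weak closure. The following facts are standard
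\cite[Section~5.2]{BR}.

\begin{itemize}
\item[(Q1)] An isometry $V\colon H\to K$ induces an isomorphism of $\CC(H)$
onto $\CC(VH)\subset\CC(K)$, which pulls $\omega_B$ back to $\omega_{V^*BV}$.
In particular $\omega_A|_{\CC(L)}=\omega_{A_L}$, where $A_L$ is the compression
of $A$ to a closed subspace $L$.
\item[(Q2)] If $\dim L<\infty$, then $\CC(L)''$ is canonically the algebra of
all bounded operators on the antisymmetric, respectively symmetric, Fock space
$\F(L)$. For a unit vector $f$, the number operator $N(f)=a^*(f)a(f)$ has mean
$(Af,f)$. The unitary $e^{i\theta N(f)}$ implements the Bogoliubov automorphism
that multiplies $f$ by $e^{i\theta}$ and fixes $f^\perp$. Number operators of
orthogonal vectors commute.
\item[(Q3)] Let $g_1,\dots,g_r$ be orthonormal, with $Ag_l=t_lg_l$. Then the
$N(g_l)$ are independent in the state $\omega_A$. The law of $N(g_l)$ is
Bernoulli (CAR) or geometric (CCR), with mean $t_l$ and entropy $s(t_l)$. On
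the Fock space over the span of the $g_l$, the density matrix of $\omega_A$ is
diagonal in the occupation number basis.
\end{itemize}

By (Q1) and (Q3), if $\dim L<\infty$, then the density matrix $\rho$ of
$\omega_A$ on $\F(L)$ has entropy $\Tr s(A_L)$. Consequently
\begin{equation} \label{e2.2}
H_{\omega_A}(\gamma_1,\dots,\gamma_n)\le\Tr s(A_L)
\quad\mbox{if all $\gamma_k$ take values in $\CC(L)$.}
\end{equation}
Indeed, a decomposition of $\omega_A$ restricts to a decomposition
$\rho=\sum\rho_{i_1\dots i_n}$, and for CAR we apply (E2) directly. For CCR,
let $Q$ be the projection onto the subspace of $\F(L)$ with at most $d$
particles. Apply (E2) to the channels $Q\gamma_k(\cdot)Q$ and the densities
$Q\rho_{i_1\dots i_n}Q/\Tr Q\rho$, and let $d\to\infty$. The expression
(\ref{e2.1}) converges to its original value. The entropy of $Q\rho/\Tr Q\rho$
converges to that of $\rho$, because $Q$ commutes with $\rho$.

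\medskip
Define a measure $\nu$ on $[0,c]$, with values in $[0,\infty]$, by
$$
\nu(\Delta)=\int_\T\Tr\1_\Delta(A_z)\,d\lambda(z).
$$
In this notation Theorem~\ref{1.1} says that
$h_{\omega_A}(\alpha_U)=\int s\,d\nu$. As usual, $0\cdot\infty=0$.

Both inequalities use the following splitting of $H$, which depends on a number
$\delta\in(0,1)$. Partition $[0,c]$ into countably many intervals $\Delta$ such
that
\begin{equation} \label{e2.3}
\inf\Delta\ge(1-\delta)\sup\Delta,\qquad
\inf_\Delta s\ge(1-\delta)\sup_\Delta s.
\end{equation}
To do so, take the zeros of $s$ (the point $0$, and also $1$ for CAR) as
one-point intervals, and use the continuity of $\log t$ and $\log s(t)$
elsewhere. Each subspace $\1_\Delta(A)H$ reduces $U$. Its absolutely continuous
part is $\bigoplus_{k\ge1}L^2(\{z:\Tr\1_\Delta(A_z)\ge k\},\lambda)$, and its
singular part is a direct sum of cyclic subspaces. Thus
\begin{equation} \label{e2.4}
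H=\bigoplus_{i\in I_a\sqcup I_s}H_i,\qquad
H_i=L^2(X_i,\mu_i)\subset\1_{\Delta_i}(A)H,\qquad
\sum_{i:\,\Delta_i=\Delta}\lambda(X_i)=\nu(\Delta).
\end{equation}
Here $\Delta_i$ is an interval of the partition, $\mu_i$ is a finite measure on
a Borel set $X_i\subset\T$, and $U$ acts on $H_i$ as multiplication by $z$. We
have $\mu_i=\lambda|_{X_i}$ for $i\in I_a$, and $\lambda(X_i)=0$ for
$i\in I_s$. The spaces $H_i$ need not be invariant under $A$.

Finally, for $q\in\N$, the {\it $q$-arcs} are the sets
$\{e^{2\pi it}:k/q\le t<(k+1)/q\}$, $0\le k<q$.

\section{The upper bound} \label{s3}

We first reduce the problem to approximating orbits of $U$ by
finite-dimensional subspaces.

\begin{lemma} \label{3.1}
For every channel $\gamma\colon D\to\CC(H)$ and $\eps>0$ there are a finite set
$F\subset H$ and $\kappa>0$ with the following property. If $n\in\N$,
$\dim L<\infty$, and $\dist(U^kf,L)<\kappa$ for $f\in F$ and $0\le k<n$, then
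$$
H_{\omega_A}(\gamma,\alpha_U\circ\gamma,\dots,\alpha_U^{n-1}\circ\gamma)
 \le\Tr s(A_L)+n\eps.
$$
\end{lemma}

\begin{proof}
For each finite-dimensional $L$ we choose a conditional expectation
$E\colon\CC(H)\to\CC(L)$, not required to preserve $\omega_A$.

\CAR Take any conditional expectation onto the matrix algebra $\CC(L)$. Let $x$
be a product of creation and annihilation operators of unit vectors
$f_1,\dots,f_p$. Comparing $x$ with the same product for the projections of
these vectors to $L$, we get $\|x-E(x)\|\le2\sum_j\dist(f_j,L)$.

\CCR Take $E={\rm id}\otimes\omega_A|_{\CC(L^\perp)}$ on
$\CC(H)=\CC(L)\otimes\CC(L^\perp)$. If $f'$ is the projection of $f$ to
$L^\perp$, then
$$
\|W(f)-E(W(f))\|^2_{\omega_A}=1-\omega_A(W(f'))^2
 \le(\tfrac12+c)\dist(f,L)^2.
$$

Now take $\sigma$ from (E1). For each matrix unit $e$ of $D$, approximate
$\gamma(e)$ in norm to within $\sigma/3$ by a linear combination $x_e$ of such
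products, respectively of Weyl unitaries. Let $F$ consist of the vectors that
occur. By the estimates above there is $\kappa>0$, independent of $n$ and $L$,
for which the hypothesis implies
$\|\alpha_U^k(x_e)-E(\alpha_U^k(x_e))\|_{\omega_A}<\sigma/3$ for $0\le k<n$.
Since $E$ is a contraction, (E1) applies to the channels
$\alpha_U^k\circ\gamma$ and $E\circ\alpha_U^k\circ\gamma$. The mutual entropy
of the latter is bounded by (\ref{e2.2}).
\end{proof}

\begin{lemma} \label{3.2}
Let $\mu$ be a finite measure on a Borel set $X\subset\T$, let
$F\subset L^2(X,\mu)$ be finite, and let $\kappa>0$. There are subspaces
$L_n\subset L^2(X,\mu)$ such that $\dist(z^kf,L_n)<\kappa$ for $f\in F$ and
$0\le k<n$, and
$$
\limsup_{n\to\infty}\frac{\dim L_n}n\le\lambda(X)+\kappa.
$$
\end{lemma}

\begin{proof}
Choose a compact set $C\subset X$ with $\|f-\1_Cf\|<\kappa$ for $f\in F$. Let
$J_1,\dots,J_r$ be the $q$-arcs that meet $C$. Since $C$ is compact, we can fix
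$q$ so large that $r/q\le\lambda(C)+\kappa$.

The map $z\mapsto z^q$ is a Borel isomorphism of each $J_l$ onto $\T$. Hence
the functions $z^{qj}\1_{J_l}$, $j\in\Z$, $l\le r$, span a dense subspace of
$L^2(J_1\cup\dots\cup J_r,\mu)$. So for some $m$ the finitely many vectors
$z^kf$, $f\in F$, $0\le k<q$, are at distance less than $\kappa$ from the span
of those functions with $|j|\le m$. Multiplying by powers of $z^q$, we see that
the span $L_n$ of the functions with $-m\le j\le m+n/q$ has the required
approximation property. Its dimension is at most $r(2m+1+n/q)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{1.1}]
Fix $\delta$ and the splitting (\ref{e2.4}), and put $s_i=\sup_{\Delta_i}s$.
Given $\gamma$ and $\eps$, take $F$ and $\kappa$ from Lemma~\ref{3.1}. Choose a
finite set $I_0$ of indices such that every $f\in F$ is within $\kappa/2$ of
$\bigoplus_{i\in I_0}H_i$. Apply Lemma~\ref{3.2}, with a sufficiently small
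tolerance, to the projection of $F$ to each $H_i$, $i\in I_0$. This gives
subspaces $L_{n,i}\subset H_i$ such that $L_n=\bigoplus_{i\in I_0}L_{n,i}$
satisfies the hypothesis of Lemma~\ref{3.1}, and
$$
\limsup_{n\to\infty}\frac1n\sum_{i\in I_0}s_i\dim L_{n,i}
 \le\sum_{i\in I_0}s_i\lambda(X_i)+\eps.
$$
Let $v$ run through an orthonormal basis of $L_n$ made up of bases of the
$L_{n,i}$. If $v\in H_i$, then $(Av,v)\in\Delta_i$. By concavity of $s$,
$$
\Tr s(A_{L_n})\le\sum_vs((Av,v))\le\sum_{i\in I_0}s_i\dim L_{n,i}.
$$
Lemma~\ref{3.1}, (\ref{e2.3}) and (\ref{e2.4}) now give
$$
h_{\omega_A}(\gamma;\alpha_U)\le\sum_is_i\lambda(X_i)+2\eps
 \le\frac1{1-\delta}\int s\,d\nu+2\eps.
$$
Let $\eps$ and $\delta$ tend to zero and take the supremum over $\gamma$.
\end{proof}

\section{The lower bound: independent modes} \label{s4}

In this section $K$ is a Hilbert space, $B$ is an operator on $K$ with
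$0\le B\le c$, and $\omega=\omega_B$. The point of the next estimate is that
the eigenvectors $g_l$ need not lie in the subspace $G$, and $G$ need not be
invariant under $B$.

\begin{proposition} \label{4.1}
For every $\eps>0$ there is $\kappa>0$, depending only on $\eps$ and $c$, with
the following property. Let $\tilde U$ be a unitary on $K$ commuting with $B$,
let $G\subset K$ be a closed subspace with $\tilde UG=G$, and let $q\in\N$.
Suppose that

{\rm(i)} $g_1,\dots,g_r\in K$ satisfy $Bg_l=t_lg_l$, and the vectors
$\tilde U^{qk}g_l$, $k\in\Z$, $l\le r$, are orthonormal;

{\rm(ii)} $f_1,\dots,f_r\in G$ are orthonormal, and $\|f_l-g_l\|<\kappa$ for
all $l$.

\noindent Then
$$
h_\omega(\alpha_{\tilde U}|_{\CC(G)})\ge\frac1q\sum_{l=1}^r(s(t_l)-\eps).
$$
\end{proposition}

We begin by comparing the occupation numbers of two nearby modes. Fix
$m\in\N$, with $m=1$ for CAR. For a unit vector $f\in K$, let
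$p_0(f),\dots,p_m(f)\in\CC(K)''$ be the spectral projections of $\min(N(f),m)$.

\begin{lemma} \label{4.2}
Let $g$ be a unit eigenvector of $B$. Then
$\omega(p_j(g)x)=\omega(xp_j(g))$ for all $x\in\CC(K)''$, and for every unit
vector $f$,
$$
\sum_{j=0}^m\omega(p_j(g)p_j(f))\ge1-4c\|f-g\|.
$$
\end{lemma}

\begin{proof}
The unitary that multiplies $g$ by $e^{i\theta}$ and fixes $g^\perp$ commutes
with $B$. So by (Q2), $\omega(ux)=\omega(xu)$ for $u=e^{i\theta N(g)}$, and
hence for all $u$ in the weakly closed span of these unitaries. This proves the
first assertion. In particular, the functionals $\omega(p_j(g)\,\cdot)$ are
positive.

If $f\in\C g$, the sum equals $1$. Otherwise let $L$ be the span of $f$ and
$g$, and choose $R\in SU(L)\cong SU(2)$ with $Rg=f$. The operator
$(R-1)^*(R-1)=2-R-R^*$ is a scalar, so $\|R-1\|=\|f-g\|$. The projections
$p_j(g)$ and $p_j(f)$ preserve the $n$-particle subspace of $\F(L)$. There they
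are conjugate by $R^{\otimes n}$, and $\|R^{\otimes n}-1\|\le n\|f-g\|$.
Therefore
$$
p_j(g)-p_j(f)\le2\|f-g\|\,N_L,
$$
where $N_L$ is the total number operator on $\F(L)$. Apply
$\omega(p_j(g)\,\cdot)$, sum over $j$, and use $\omega(N_L)=\Tr B_L\le2c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{4.1}]
First we choose $m$ so that $S(\min(N,m))\ge s(t)-\eps/2$ whenever $N$ has the
law in (Q3) with mean $t\in[0,c]$. For CAR take $m=1$. For CCR any large $m$
will do, since the lack of memory of the geometric law gives
$S(\min(N,m))=\bigl(1-(\frac t{1+t})^m\bigr)s(t)$.

Fano's inequality \cite[Section~2.10]{CT} states that if $Z$ and $Z'$ take
values in $\{0,\dots,m\}$ and $p=\Prob(Z\ne Z')$, then
$$
S(Z|Z')\le\eta(p)+\eta(1-p)+p\log m.
$$
Choose $\kappa$ so that the right side is at most $\eps/2$ for all
$p<4c\kappa$.

For each $l$ there are positive elements $b_{l0},\dots,b_{lm}\in\CC(\C f_l)$
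with sum $1$ such that
\begin{equation} \label{e4.1}
\sum_j\omega(p_j(g_l)b_{lj})>1-4c\kappa.
\end{equation}
For CAR take $b_{lj}=p_j(f_l)$ and use Lemma~\ref{4.2}. For CCR these
projections lie only in the weak closure. By Kaplansky's theorem,
$\min(N(f_l),m)$ is a strong limit of elements $x\in\CC(\C f_l)$ with
$0\le x\le m$. The elements $(1-|x-j|)_+$, $0\le j\le m$, have sum $1$ and
converge strongly to the $p_j(f_l)$, so they eventually satisfy (\ref{e4.1}).
In both cases elements $b_{lj}$ with different $l$ commute.

Let $\Omega=\{0,\dots,m\}^r$. Define projections $e_y$ and a channel
$\gamma\colon\C^\Omega\to\CC(G)$ by
$$
e_y=\prod_{l=1}^rp_{y_l}(g_l),\qquad
\gamma(\1_y)=\prod_{l=1}^rb_{l,y_l}\qquad(y\in\Omega).
$$
By the first assertion of Lemma~\ref{4.2}, the formula
$$
\Prob(Y=y,\ Y'=y')=\omega(e_y\gamma(\1_{y'}))
$$
defines the law of a pair of random elements of $\Omega$. By (Q3) the
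coordinates $Y_l$ are independent, and $S(Y_l)\ge s(t_l)-\eps/2$. By
(\ref{e4.1}) we have $\Prob(Y_l\ne Y'_l)<4c\kappa$. Hence
\begin{equation} \label{e4.2}
S(Y)-S(Y|Y')\ge\sum_l\bigl(S(Y_l)-S(Y_l|Y'_l)\bigr)\ge\sum_l(s(t_l)-\eps).
\end{equation}

Write $\alpha=\alpha_{\tilde U}$. The vectors $\tilde U^{qk}g_l$ are
orthonormal eigenvectors of $B$. So, again by Lemma~\ref{4.2}, the functionals
$$
\phi_{y^0\dots y^{n-1}}(x)=\omega\bigl(e_{y^0}\,\alpha^q(e_{y^1})\cdots
 \alpha^{(n-1)q}(e_{y^{n-1}})\,x\bigr),\qquad x\in\CC(G),
$$
are positive, and their sum over $y^0,\dots,y^{n-1}\in\Omega$ is
$\omega|_{\CC(G)}$. We insert this decomposition in (\ref{e2.1}) for the
channels $\gamma,\alpha\circ\gamma,\dots,\alpha^{nq-1}\circ\gamma$, attaching
the index $y^k$ to $\alpha^{kq}\circ\gamma$. Each remaining channel gets an
index with a single value and contributes zero. By (Q3), the first sum in
(\ref{e2.1}) is exactly $nS(Y)$. Since $\omega$ is $\alpha$-invariant, the
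channel $\alpha^{kq}\circ\gamma$ contributes $S(Y')-S(Y,Y')=-S(Y|Y')$. Thus
$$
H_{\omega|_{\CC(G)}}(\gamma,\alpha\circ\gamma,\dots,\alpha^{nq-1}\circ\gamma)
 \ge n\bigl(S(Y)-S(Y|Y')\bigr).
$$
Divide by $nq$, let $n\to\infty$, and use (\ref{e4.2}).
\end{proof}

\section{The lower bound: completion of the proof} \label{s5}

Fix $\eps\in(0,1)$ and take $\kappa$ from Proposition~\ref{4.1}. Choose
$0<\delta<\min(\eps,\kappa^2/2)$, form the splitting (\ref{e2.4}), and put
$t_i=\sup\Delta_i$.

We first construct the larger system. Let
$\hat H_i=L^2(\T,\lambda)\supset H_i$ for $i\in I_a$, and $\hat H_i=H_i$ for
$i\in I_s$. On $\hat H=\bigoplus_i\hat H_i\supset H$, let $\hat U$ be
multiplication by $z$, and let $\hat A$ act on $\hat H_i$ as the scalar $t_i$.
Then $\hat A|_H=\tau(A)$, where $\tau$ is the step function equal to
$\sup\Delta$ on each interval $\Delta$ of the partition. Let $T$ be the
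operator on $H$ obtained by applying to $A$ the function $(t/\tau(t))^{1/2}$,
taken to be $1$ at $t=0$. It commutes with $U$. By (\ref{e2.3}), and since
$\tau(0)=0$,
$$
(1-\delta)^{1/2}\le T\le1,\qquad T\tau(A)T=A.
$$
Put
$$
K=\hat H\oplus H,\qquad\tilde U=\hat U\oplus U,\qquad B=\hat A\oplus0,\qquad
Vf=Tf\oplus(1-T^2)^{1/2}f.
$$
Then $0\le B\le c$, $B$ commutes with $\tilde U$, and $V\colon H\to K$ is an
isometry with
$$
VU=\tilde UV,\qquad V^*BV=A.
$$
By (Q1), the system $(\CC(H),\omega_A,\alpha_U)$ is isomorphic to the
restriction of $(\CC(K),\omega_B,\alpha_{\tilde U})$ to $\CC(G)$, where $G=VH$.

Next we choose the vectors. Fix a finite set $I_0\subset I_a$ and $q\in\N$. For
$i\in I_0$ and a $q$-arc $J$, call the pair $(i,J)$ {\it good} if
$q\lambda(J\cap X_i)\ge1-\delta$. For each good pair put
$$
g_{iJ}=q^{1/2}\,\1_J\in\hat H_i\subset K,\qquad
f_{iJ}=\lambda(J\cap X_i)^{-1/2}\,\1_{J\cap X_i}\in H_i.
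$$
We have $Bg_{iJ}=t_ig_{iJ}$. The vectors $\tilde U^{qk}g_{iJ}=z^{qk}g_{iJ}$,
for all $k\in\Z$ and all good pairs, are orthonormal. So are the vectors
$Vf_{iJ}\in G$. The projection of $g_{iJ}$ from $\hat H$ to $H$ is
$(q\lambda(J\cap X_i))^{1/2}f_{iJ}$, whence
$$
(Vf_{iJ},g_{iJ})=(q\lambda(J\cap X_i))^{1/2}\,(Tf_{iJ},f_{iJ})\ge1-\delta.
$$
Therefore $\|Vf_{iJ}-g_{iJ}\|^2\le2\delta<\kappa^2$, and
Proposition~\ref{4.1} gives
\begin{equation} \label{e5.1}
h_{\omega_A}(\alpha_U)\ge\sum_{i\in I_0}\frac{r_i(q)}q\,(s(t_i)-\eps),
\end{equation}
where $r_i(q)$ is the number of arcs $J$ for which $(i,J)$ is good.

Let $E_q$ be the operator of averaging over the $q$-arcs. Then $E_qu\to u$ in
$L^1(\T)$ for every $u\in L^1(\T)$, because this holds for continuous $u$ and
the $E_q$ are contractions. In particular $E_q\1_{X_i}\to\1_{X_i}$ in measure,
so
$$
\frac{r_i(q)}q=\lambda\{E_q\1_{X_i}\ge1-\delta\}\longrightarrow\lambda(X_i)
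\qquad(q\to\infty).
$$
Let $q\to\infty$ in (\ref{e5.1}) and take the supremum over $I_0$. Using
(\ref{e2.3}), (\ref{e2.4}) and $\delta<\eps$, we obtain
$$
h_{\omega_A}(\alpha_U)\ge\sum_{i\in I_a}\lambda(X_i)\,(s(t_i)-\eps)_+
 \ge\int\bigl((1-\eps)s-\eps\bigr)_+\,d\nu.
$$
As $\eps$ decreases to zero, the last integral increases to $\int s\,d\nu$,
whether this is finite or not. Together with Section~\ref{s3}, this proves
Theorem~\ref{1.1}. \qed

\end{document}
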